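\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}
\title{Recognizing Cayley graphs of prime-power order in time $\exp(n^{o(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that decides in time $\exp(n^{o(1)})$ whether a graph of prime-power order $n$ is a Cayley graph, and finds all of its Cayley representations up to equivalence. Hence this problem is not NP-complete unless the Exponential Time Hypothesis fails. The main step is a theorem on transitive groups of arbitrary degree $n$: the homomorphisms to $\Z/p\Z$ that vanish on a two-point stabilizer span a space of dimension $n^{o(1)}$.
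\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a finite group and $S\subseteq R\setminus\{1\}$. The Cayley graph $\Gamma(R,S)$ has vertex set $R$ and arcs $(u,us)$ for $u\in R$, $s\in S$. It is undirected when $S=S^{-1}$. Every Cayley graph is vertex-transitive, and the basic test for the converse is the following.

\begin{theorem}[Sabidussi's Theorem, \cite{Sab}]
A graph $\Gamma$ is isomorphic to a Cayley graph of $R$ if and only if $\Aut(\Gamma)$ has a regular subgroup isomorphic to $R$.
\end{theorem}

More precisely, the ways of writing $\Gamma$ as a Cayley graph, up to group isomorphisms that match the connection sets, correspond to the conjugacy classes of regular subgroups of $\Aut(\Gamma)$; see \cite{B77}.

Sweet, Li, Cheng, Lipt\'ak and Steffy \cite{SLCLS} used this test, first by computer and then in a proof, to determine which $(n,k)$-star graphs are Cayley. Behind every such classification lies a general question: how hard is it to decide whether a given graph is Cayley? The problem is in NP, and its complexity is recorded as open in \cite{FKKN}. Polynomial-time algorithms are known for recognizing Cayley graphs of cyclic groups \cite{EP}, of abelian groups of order $4p$ \cite{NP}, and of $C_p\times C_{p^k}$ with $p\le 3$ \cite{Ry}. The neighboring problems point in opposite directions. Vertex-transitivity can be tested in quasipolynomial time \cite{B16}, while the existence of a semiregular automorphism of order $2$ is NP-complete \cite{Lub}.

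Our main result covers all graphs and digraphs whose order is a prime power. The prime is not fixed, and nothing is assumed about the valency or the automorphism group.

\begin{theorem}\label{main}
There is a deterministic algorithm which, given a graph or digraph $\Gamma$ of prime-power order $n$, runs in time $\exp(n^{o(1)})$ and outputs a list of regular subgroups of $\Aut(\Gamma)$ that meets every conjugacy class of regular subgroups. In particular there are at most $\exp(n^{o(1)})$ such classes, and the algorithm decides whether $\Gamma$ is a Cayley graph.
\end{theorem}

Unlike a bound $\exp(n^c)$ with a fixed $c<1$, this bound survives polynomial reductions. So we obtain the following at once.

\begin{corollary}
If recognizing Cayley graphs of prime-power order is NP-hard, even under polynomial-time Turing reductions, then every problem in NP can be solved in time $\exp(N^{o(1)})$ on inputs of length $N$. In that case the Exponential Time Hypothesis \cite{IP} is false.
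\end{corollary}

The algorithm is short. Its analysis rests on two results about permutation groups.
\medskip

(a) An \emph{orbital} of a permutation group is an orbit on ordered pairs. The group is \emph{$2$-closed} if it contains every permutation that preserves each of its orbitals.

\begin{theorem}\label{count}
A transitive $p$-subgroup of the symmetric group $\Sym_n$ lies in at most $\exp(n^{o(1)})$ $2$-closed $p$-subgroups of $\Sym_n$.
\end{theorem}

Counting orbital partitions is also the key to the recent proof of the McKay--Praeger conjecture by Su and Xia \cite{SX}. They work in all degrees, on the scale $2^{o(n)}$.
\medskip

(b) Let a finite group $F$ act transitively on two sets $\Omega,\Omega'$ with $|\Omega|=|\Omega'|\le n$, and let $p$ be a prime. Call $b\in\Hom(F,\Z/p\Z)$ \emph{visible} if it vanishes on $F_x\cap F_y$ for some $x\in\Omega$, $y\in\Omega'$. Let $\tau(n)$ be the largest dimension of the span of the visible homomorphisms, over all $F,\Omega,\Omega'$ and $p$.

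\begin{theorem}\label{core}
$\tau(n)=n^{o(1)}$.
\end{theorem}

If $b$ is visible, then $b(g)$ can be read off from the images under $g$ of two random points, each of which is uniformly distributed. Thus Theorem \ref{core} is a lower bound for a nonabelian kind of two-query locally decodable code, or two-server private information retrieval scheme. The sampling argument of Katz and Trevisan \cite{KT} gives only $\tau(n)\le n^{1/2+o(1)}$. For unrestricted two-server schemes the analogue of Theorem \ref{core} is not known; see the discussion in \cite{BPP}. A different, bilinear, group-based model was treated in \cite{RY}.
\medskip

Theorem \ref{core} holds in every degree, but our passage from it to Theorem \ref{main} uses the nilpotence of $p$-groups. We do not settle the following.

\begin{question}
Does Theorem \ref{main} hold for graphs of arbitrary order?
\end{question}

In \S2 we prove a lemma on short linear relations in dense graphs. In \S3 we combine it with a commutator argument to reduce Theorem \ref{core} to $p$-groups of bounded class and exponent $p^{O(1)}$. These are handled in \S4 by the polynomial method. Theorems \ref{count} and \ref{main} are proved in \S5 and \S6. Throughout, $p$ is a prime and
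$$a=\log_2 n .$$

\section{Dense subgraphs and short relations}
In \S\S2--4, graphs may have multiple edges but have no loops. The \emph{density} of a graph is the number of edges divided by the number of vertices. A graph with $m$ vertices and density $d$ is \emph{$\varepsilon$-maximal} if every set of $\beta m$ vertices spans at most $\beta^{1+\varepsilon}dm$ edges. This notion and the next lemma are standard; see \cite{To}.

\begin{lemma}\label{maximal}
A graph with $m_0$ vertices and density $d_0>0$ has an $\varepsilon$-maximal induced subgraph of density at least $d_0m_0^{-\varepsilon}$.
\end{lemma}
\begin{proof}
Take a nonempty vertex set $S$ that maximizes $e(S)/|S|^{1+\varepsilon}$, where $e(S)$ is the number of edges inside $S$.
\end{proof}

For the rest of \S2 and all of \S3, fix $0<\varepsilon,\eta<1$ and let $n$ be large in terms of $\varepsilon$ and $\eta$. Let $\Gamma$ be an $\varepsilon$-maximal graph with $m\le 2n$ vertices and density $d\ge n^\eta$. Put
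$$\theta=\lceil n^{\varepsilon\eta/4}\rceil,\qquad j=\lceil 4/(\varepsilon\eta)\rceil .$$

\begin{lemma}\label{relations}
Let $E$ be a set of at least $dm/10$ edges, labeled by elements $u_e$ of an abelian group, and let $\ell\ge1$. Call a nonempty set of at most $\ell+1$ edges of $E$ at a vertex $x$ a \emph{relation at $x$} if their labels, with suitable signs, sum to zero. Suppose that any $\theta$ edges of $E$ at any vertex $x$ contain a relation at $x$.

Then at least $dm/20$ edges $e\in E$ have the following property. For every set $T$ of at most $2n^{-\eta}m$ vertices, $u_e$ is a sum of at most $\ell^j$ terms $\pm u_f$, where each $f\in E$ has an end outside $T$.
\end{lemma}
\begin{proof}
Let $D=\lfloor d/(100\theta)\rfloor$. We delete edges from $E$ one at a time, for as long as possible, by the following rule. An edge $e$ may be deleted \emph{at} its end $x$ if there is a set $Z_e$ of at most $D$ other edges meeting every relation at $x$ that contains $e$ and consists of edges not yet deleted.

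Fewer than $(2D+1)\theta$ edges are deleted at any one vertex $x$. Otherwise, form a digraph on these edges with arcs from $e$ to the members of $Z_e$. Its out-degrees are at most $D$, so it has an independent set of size $\theta$. This set contains a relation at $x$. If $e$ is the member of the relation that was deleted first, then the relation was intact at that time and avoids $Z_e$, a contradiction. So fewer than $m(d/50+\theta)\le dm/20$ edges are deleted, and the set $E'$ of surviving edges has size at least $dm/20$.

Given $T$, put $T_0=T$. Let $T_{i+1}$ consist of the vertices incident with more than $D$ edges of $E'$ lying inside $T_i$.

\smallskip\noindent\emph{Claim}: if $e\in E'$ is not inside $T_i$, then $u_e$ is a sum of at most $\ell^i$ terms of the required form.

\smallskip\noindent\emph{Proof of claim}: this is clear for $i=0$. Suppose $e$ has an end $x\notin T_{i+1}$. At most $D$ edges of $E'$ at $x$ lie inside $T_i$. Since $e$ cannot be deleted, it belongs to a relation in $E'$ whose other members are not inside $T_i$. Apply induction to these members.
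\smallskip

Write $|T_i|=\beta_im$. Since $T_i\subseteq T$ and $\Gamma$ is $\varepsilon$-maximal,
$$\beta_{i+1}\le \frac{2d}{D+1}\,\beta_i^{1+\varepsilon}\le 200\,\theta\,\beta_i^{1+\varepsilon}\le n^{-\varepsilon\eta/2}\beta_i .$$
Thus $\beta_j\le n^{-2}<1/m$, so $T_j$ is empty and the claim with $i=j$ applies to all of $E'$.
\end{proof}

\section{The lower $p$-central series}
For a finite $p$-group $P$, let $\gamma_c(P)$ denote the lower central series, and put
$$\lambda_1(P)=P,\qquad \lambda_{c+1}(P)=[\lambda_c(P),P]\,\lambda_c(P)^p .$$
In this section we use the following constants, which depend only on $\varepsilon$ and $\eta$:
$$s=\lceil 5/(\varepsilon\eta)\rceil,\qquad k=(2s-1)^j,\qquad r=4k,\qquad C=s+k .$$

\begin{proposition}\label{structure}
Let $F$ be a finite $p$-group, and for each vertex $x$ of $\Gamma$ let $H_x\le F$ have index at most $n$. Then there is $P\le F$ with $\log_p|F:P|\le n^{5\eta}$ such that $\Lambda=\lambda_{C+1}(P)$ satisfies
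\begin{equation}\label{factor}
\Lambda=(\Lambda\cap H_x)(\Lambda\cap H_y)
\end{equation}
for at least half of the edges $xy$ of $\Gamma$.
\end{proposition}

\subsection{The graded Lie algebra}
Let $L=\bigoplus_{c\ge1}L_c$ be a finite-dimensional graded Lie algebra over $\F_p$, equipped with maps $\pi:L_c\to L_{c+1}$. By a \emph{bracket} we mean a left-normed bracket $[v_1,\dots,v_c]$, $c\ge 1$, with all entries in $L_1$. Let $B_c$ be the span of the brackets of length $c$. Call $L$ \emph{admissible} if $\pi$ induces a linear surjection $L_{c-1}\to L_c/B_c$ for each $c\ge2$. Subalgebras are always graded and closed under $\pi$.

We use the following standard facts \cite[Ch.~VIII, \S1]{HB}, \cite[II.1.2]{La}. The group $L(P)=\bigoplus_c\lambda_c(P)/\lambda_{c+1}(P)$ is a graded Lie algebra over $\F_p$ under commutation. The $p$-th power map induces maps $\pi$, which are linear except that $\pi(v+w)=\pi v+\pi w+[v,w]$ when $p=2$ and $v,w\in L_1$. Also $\lambda_c=\prod_{i\le c}\gamma_i^{\,p^{c-i}}$. Hence $L(P)$ is admissible. For $H\le P$, the images of the groups $H\cap\lambda_c(P)$ form a subalgebra of index $|P:H|$.

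Let $\h$ be a subalgebra of $L$ of index at most $n$, so that $\dim L/\h\le a$. We use the filtration of Guillemin and Sternberg \cite{GS}:
$$\h^{(i)}=L\ \ (i<0),\qquad \h^{(0)}=\h,\qquad \h^{(i+1)}=\{v\in\h^{(i)} : [v,L]\subseteq\h^{(i)}\}\ \ (i\ge0).$$
Its terms are graded subspaces.

\begin{lemma}\label{filtration}
We have $[\h^{(i)},\h^{(i')}]\subseteq\h^{(i+i')}$ for all integers $i,i'$, and $\dim L/\h^{(i)}\le(a+1)^{i+1}$ for $i\ge0$.
\end{lemma}
\begin{proof}
The inclusion is clear if $i$ or $i'$ is negative, or if $i=i'=0$. Otherwise, induction on $i+i'$ and the Jacobi identity show that both $[\h^{(i)},\h^{(i')}]$ and $[[\h^{(i)},\h^{(i')}],L]$ lie in $\h^{(i+i'-1)}$, which proves it. Consequently $\h^{(i)}/\h^{(i+1)}$ embeds in $\Hom(L/\h,\h^{(i-1)}/\h^{(i)})$ for $i\ge0$. So $\dim L/\h^{(i)}\le a+a^2+\dots+a^{i+1}$.
\end{proof}

\subsection{A commutator argument}
Fix a subspace $V\le L_1$. Call a subalgebra $\h$ of index at most $n$ \emph{full} if $V+(\h\cap L_1)=L_1$, and for any $\h$ put $J(\h)=V\cap\h^{(r)}$. For a linear functional $u$ on $L$, let $\delta(u)$ be the largest number of entries from $V$ in a bracket on which $u$ is nonzero. Put $\delta(u)=-1$ if $u$ kills all brackets. The sets $\{u:\delta(u)\le i\}$ form a chain of subspaces. Hence $\delta$ takes at most $a$ values on the nonzero functionals that kill $\h$.

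Part (ii) below is modeled on the commutator proof of Ribet's lemma on subgroups of a product of perfect groups \cite[Lemma 5.2.2]{Ri}.

\begin{lemma}\label{commutator}
Let $\h$ be full, let $u(\h)=0$, and put $\delta=\delta(u)$.

(i) If $u(B_c)\ne0$, then $\delta\ge1$ and $c\le(a+1)^{\delta+1}$.

(ii) Suppose $u=u_1+\dots+u_l$ with $1\le l\le k$. Suppose that each $u_i$ has $\delta(u_i)=\delta$ and kills a full subalgebra $\h_i$ with $J(\h)+J(\h_i)=V$. Then $\delta<l$.
\end{lemma}
\begin{proof}
(i) By fullness and multilinearity, $u$ is nonzero on a bracket $[v_1,\dots,v_c]$ with every entry in $V$ or in $\h$. Not all entries lie in $\h$, so $\delta\ge1$. At most $\delta$ entries lie outside $\h$. If an initial segment $[v_1,\dots,v_i]$ were in $\h^{(\delta)}$, Lemma \ref{filtration} would put the whole bracket in $\h$. So the $c$ initial segments are nonzero modulo $\h^{(\delta)}$. They have distinct degrees, whence $c\le\dim L/\h^{(\delta)}$.

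(ii) Suppose $\delta\ge l$. We first make an observation. Consider a bracket with $\delta$ marked entries, all in $V$, of which $z\ge\delta/(r+1)$ lie in $J(\h)$. Then $u$ kills it. Indeed, write each unmarked entry as an element of $V$ plus an element of $\h\cap L_1$, and expand. Terms with more than $\delta$ entries from $V$ are killed by $u$. In the remaining term all unmarked entries lie in $\h$, so that term lies in $\h^{(rz-(\delta-z))}\subseteq\h$. The same observation applies to each pair $u_i,\h_i$.

Take a bracket with $\delta$ marked entries from $V$ on which $u$ is nonzero. Divide the marked positions into $l$ groups, each of size at least
$$\lfloor\delta/l\rfloor\ge\delta/(2l)\ge2\delta/(r+1).$$
Write each entry of the $i$-th group as an element of $J(\h)$ plus an element of $J(\h_i)$, and expand. Then $u$ is nonzero on some term. By the observation, this term uses the summand from $J(\h)$ in fewer than $\delta/(r+1)$ positions. So for each $i$ it has at least $\delta/(r+1)$ marked entries in $J(\h_i)$. Thus every $u_i$ kills it, a contradiction.
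\end{proof}

\begin{lemma}\label{lie}
Let $L$ be admissible, let $V\le L_1$, and attach a subalgebra $\h_x$ of index at most $n$ to each vertex $x$ of $\Gamma$. Assume that
\begin{itemize}
\item $\h_x$ is full for all but at most $n^{-\eta}m$ vertices $x$;
\item for each $x$, we have $J(\h_x)+J(\h_y)=V$ for all but at most $n^{-\eta}m$ vertices $y$.
\end{itemize}
Put $\kappa=k$ if $V=L_1$, and $\kappa=(a+1)^k$ otherwise. Then all but at most $dm/5$ edges $xy$ satisfy $L_c\subseteq\h_x+\h_y$ for every $c>s+\kappa$.
\end{lemma}
\begin{proof}
Suppose not. For each offending edge $e=xy$, choose $c>s+\kappa$ and a nonzero functional $u$ on $L_c$ which, extended by zero to the other degrees, kills $\h_x+\h_y$. If $u(B_c)=0$, then $c\ge2$, and by admissibility $u\circ\pi$ is a nonzero linear functional on $L_{c-1}$. It again kills $\h_x+\h_y$. Call this step a \emph{descent}. Descend until reaching a functional $u_e$, of degree $c_e$ say, with $u_e(B_{c_e})\ne0$.

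Either at least $s$ descents were made, or $c_e>\kappa$. One of these alternatives holds throughout a set $E$ of at least $dm/10$ edges. Label $e\in E$ by $u_e$, placed in the summand with index $\delta(u_e)$ of a direct sum of copies of $L^*$. We check the hypothesis of Lemma \ref{relations}.

Case 1: at least $s$ descents were made for every $e\in E$. Fix a vertex $x$ and a degree $c$. The functionals on $L_c$ that kill $\h_x$ and admit $s$ successive descents form, together with $0$, a subspace. Descent embeds this subspace in the dual of $L_{c-i}/(\h_x\cap L_{c-i})$ for each $0\le i\le s$. So it has at most $n^{1/s}$ elements, and it is nonzero for at most $a$ values of $c$. Looking at the last $s$ descents, we see that the edges of $E$ at $x$ carry at most $an^{1/s}<\theta$ different labels. So the hypothesis holds with $\ell=1$.

Case 2: $c_e>\kappa$ for every $e\in E$. Among any $\theta$ edges of $E$ at $x$, at least $\theta/a$ have the same value of $\delta(u_e)$. Their labels lie in a copy of $(L/\h_x)^*$, which has at most $n$ elements. These edges have at least $(\theta/(as))^s>n$ subsets of size $s$, so two such subsets have the same sum. Their symmetric difference is a relation. So the hypothesis holds with $\ell=2s-1$.

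Let $X$ be the set of vertices whose subalgebra is not full. It spans fewer than $dm/20$ edges, so some edge $e$ given by Lemma \ref{relations} has an end $x\notin X$. Take
$$T=X\cup\{y:J(\h_x)+J(\h_y)\ne V\},$$
and project the resulting expression for the label of $e$ onto the summand with index $\delta(u_e)$. We obtain a decomposition of $u_e$ as in Lemma \ref{commutator}(ii), with $\h=\h_x$ and at most $\ell^j$ terms. Hence $\delta(u_e)<\ell^j$.

In Case 1 this says $\delta(u_e)<1$, contrary to Lemma \ref{commutator}(i). In Case 2 it says $\delta(u_e)<k$. Then $c_e\le(a+1)^k$ by Lemma \ref{commutator}(i), and if $V=L_1$ then $c_e=\delta(u_e)<k$. Either way $c_e\le\kappa$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{structure}}
We first choose $P$. For $P\le F$, define
$$\psi(P)=\sum_x\ \sum_{1\le c\le n^\eta}\log_p|\lambda_c(P):\lambda_c(P)\cap H_x| .$$
Each summand is an integer between $0$ and $a$, and it cannot increase when $P$ is replaced by a subgroup. Start with $P=F$. While possible, pass to a subgroup of index at most $p^{n^{2\eta}}$ that lowers $\psi$ by more than $n^{-\eta}m$. This happens at most $an^{2\eta}$ times, so the final group $P$ has $\log_p|F:P|\le n^{5\eta}$. Let $L=L(P)$, and let $\h_x$ be the subalgebra defined by $P\cap H_x$.

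Next we choose $V$. Start with $V=L_1$. Suppose that for some $x$, more than $n^{-\eta}m$ vertices $y$ satisfy
$$(V\cap\h_x^{(r)})+(V\cap\h_y^{(r)})\ne V .$$
Then replace $V$ by $V\cap\h_x^{(r)}$. This lowers $\dim V/(V\cap\h_y^{(r)})$ for each such $y$ and raises it for no vertex. By Lemma \ref{filtration}, the process stops after at most $(a+1)^{r+1}n^\eta$ steps, and the final $V$ has codimension at most $(a+1)^{2r+2}n^\eta\le n^{2\eta}$. It satisfies the second assumption of Lemma \ref{lie}.

Let $P'$ be the preimage of $V$ in $P$, and let $L'$ be the image of the natural map $L(P')\to L$. Then $L'$ is admissible and $L'_1=V$. By the choice of $P$, we have $\psi(P)-\psi(P')\le n^{-\eta}m$. So for all $x$ outside a set $X$ of at most $n^{-\eta}m$ vertices, and all $c\le n^\eta$, we have $\lambda_c(P)=\lambda_c(P')(\lambda_c(P)\cap H_x)$. Thus
\begin{equation}\label{stable}
L_c\subseteq L'_c+\h_x\qquad(x\notin X,\ c\le n^\eta).
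\end{equation}
The case $c=1$ gives the first assumption of Lemma \ref{lie}.

We apply that lemma twice. Applied to $L$ and $V$, it shows that all but $dm/5$ edges $xy$ satisfy $L_c\subseteq\h_x+\h_y$ for $c>n^\eta$, since $s+(a+1)^k<n^\eta$. Now apply it to $L'$, $V=L'_1$ and the subalgebras $\h_x\cap L'$. These are all full. The $r$-th term of the filtration of $L'$ defined by $\h_x\cap L'$ contains $\h_x^{(r)}\cap L'$, so the second assumption still holds. Hence all but $dm/5$ edges satisfy $L'_c\subseteq\h_x+\h_y$ for $c>C$.

At most $dm/10$ edges lie inside $X$. Using \eqref{stable} for $C<c\le n^\eta$, we find that at least half of the edges satisfy $L_c\subseteq\h_x+\h_y$ for all $c>C$. For such an edge, writing $\lambda_c=\lambda_c(P)$,
$$\lambda_c=(\lambda_c\cap H_x)\,\lambda_{c+1}\,(\lambda_c\cap H_y)\qquad(c>C).$$
Downward induction on $c$ gives \eqref{factor}.\qed

\section{Proof of Theorem \ref{core}}

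\subsection{Linearization}
The \emph{rank} of a finite abelian group is its least number of generators. Write $I(Q)$ for the augmentation ideal of the group ring $\Z Q$. We need two results on dimension subgroups.
\begin{itemize}
\item (Sjogren \cite{Sj}) The exponent of $\bigl(Q\cap(1+I(Q)^N)\bigr)/\gamma_N(Q)$ divides a positive integer that depends only on $N$.
\item (Jennings and Lazard; see \cite[Ch.~11--12]{DDMS}) For a finite $p$-group $Q$, the analogous subgroup defined by $\F_pQ$ equals $\prod_{ip^l\ge N}\gamma_i(Q)^{p^l}$. It contains $Q\cap(1+I(Q)^N)$.
\end{itemize}
It follows that for every $C\ge1$ there is $N\ge2$, independent of $p$, such that
\begin{equation}\label{dimension}
Q\cap(1+I(Q)^N)=1\quad\text{for every finite $p$-group $Q$ with }\lambda_{C+1}(Q)=1 .
\end{equation}
Indeed, $Q$ has class at most $C$ and exponent dividing $p^C$. By the first result, $N=C+1$ works for all but finitely many $p$. By the second, any $N>Cp^C$ works for a given $p$.

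\begin{lemma}\label{linearize}
For every $C$ there is an integer $s$ with the following property. Let $P$ be a finite $p$-group with $\lambda_{C+1}(P)=1$. To each subgroup $K$ of index at most $n$ one can attach a group $U(K)$ of functions $P\to p^{-s}\Z/\Z$, of rank at most $s(a+1)^s$, so that every homomorphism $b:P\to p^{-1}\Z/\Z$ vanishing on $K\cap K'$ lies in $U(K)+U(K')$.
\end{lemma}
\begin{proof}
Let $A$ be the core of $K$ and let $G=P/A$, which acts faithfully on the cosets of $K$. We first bound $|G|$. Choose at most $a$ elements $g_l$ that generate a transitive subgroup of $G$. Put $K_0=K/A$ and
$$K_{i+1}=\{h\in K_i:[h,g_l]\in K_i\text{ for all }l\}.$$
This is an intersection of at most $a+1$ conjugates of $K_i$, so $\log_2|G:K_i|\le(a+1)^{i+1}$. Suppose $1\ne h\in K_{C-1}$, and take a longest nontrivial commutator $[h,g_{l_1},\dots,g_{l_i}]$, where $0\le i\le C-1$. It lies in $K_0$ and centralizes a transitive group, so it is trivial, a contradiction. Thus $\log_2|G|\le(a+1)^C$.

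Let $N$ be as in \eqref{dimension}. Let $U(K)$ consist of the functions $f:P\to\Q/\Z$ with $f(1)=0$ that factor through $G$ and whose linear extensions kill $I(P)^N$. This group is dual to $I(G)/I(G)^N$. Each $I(G)^i/I(G)^{i+1}$ is a quotient of the $i$-th tensor power of $G/[G,G]$. So $U(K)$ has rank at most $N(a+1)^{CN}$ and exponent dividing $p^{CN}$. We take $s=CN$.

Now let $b$ vanish on $K\cap K'$, and let $A'$ be the core of $K'$. Note that $b$ kills $I(P)^2$. If $b(A')=0$, then $b\in U(K')$. Otherwise choose $z\in A'$ with $b(z)=1/p$, and put $Q=P/\bigl(A(A'\cap\ker b)\bigr)$. The image $\bar z$ of $z$ in $Q$ is nontrivial. For if $z=hh'$ with $h\in A$ and $h'\in A'\cap\ker b$, then $h\in A\cap A'$ and $b(h)\ne0$. So $\bar z$ has order $p$.

By \eqref{dimension}, $\bar z-1\in I(Q)^i\setminus I(Q)^{i+1}$ for some $1\le i<N$. Its class modulo $I(Q)^{i+1}$ has order $p$, because $p(\bar z-1)\equiv\bar z^p-1=0$. Choose an additive map $f:\Z Q/I(Q)^{i+1}\to\Q/\Z$ with $f(1)=0$ and $f(\bar z-1)=1/p$. Viewed as a function on $P$, it lies in $U(K)$. Since $g(\bar z-1)\equiv\bar z-1$ modulo $I(Q)^{i+1}$, we have $f(gz)=f(g)+1/p$ for all $g$. So $f-b$ is invariant under right multiplication by $z$ and by $A'\cap\ker b$, which together generate $A'$. Hence $f-b\in U(K')$.
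\end{proof}

\subsection{The abelian case}
The next lemma concerns a sequence of instances in which $n\to\infty$.

\begin{lemma}\label{abelian}
Fix $s\ge1$. Let $p\le n$, and let $\mathcal V$ be a finite abelian group of exponent dividing $p^s$, containing linearly independent elements $b_1,\dots,b_t$ of order $p$. Let $\Gamma$ be a bipartite graph on $O(n)$ vertices whose edges are properly colored with $1,\dots,t$. Suppose there are subgroups $U_x\le\mathcal V$, of rank at most $\rho=n^{o(1)}$, with $b_i\in U_x+U_y$ for every edge $xy$ of color $i$. Then $\Gamma$ has density at most $n^{o(1)}$.
\end{lemma}
\begin{proof}
We use induction on $s$. Suppose that, along a subsequence, the density is at least $n^\gamma$ for a fixed $\gamma>0$. Put $\varepsilon=\gamma/10$, $r=\lceil1/\varepsilon\rceil$, $\Delta=\lceil n^\gamma\rceil$ and $B=(\rho+1)^r=n^{o(1)}$. Unless stated otherwise, polynomials have coefficients in $\F_p$ and degree at most $r$.

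\smallskip\noindent\emph{Step 1: normalizing.}
Delete edges until the density is between $n^\gamma$ and $\Delta$. Split each vertex $x$ into $\lceil\deg(x)/\Delta\rceil$ copies of degree at most $\Delta$, all with the group $U_x$. This at most triples the number of vertices. By Lemma \ref{maximal} we may now assume that $\Gamma$ is $\varepsilon$-maximal, with $m=O(n)$ vertices, maximum degree at most $\Delta$, and density $d\ge n^{\gamma-\varepsilon-o(1)}$.

Since $\Z/p^s\Z$ is self-injective, there is a homomorphism $\mathcal V\to(\Z/p^s\Z)^t$ sending $b_i$ to $p^{s-1}\mathbf e_i$, where the $\mathbf e_i$ are the unit vectors. Apply it. For each edge $e=xy$ of color $i$, with $x$ on the left, choose \emph{points} $u_{e,x}\in U_x$ and $u_{e,y}\in U_y$ with
\begin{equation}\label{shift}
u_{e,y}=u_{e,x}+p^{s-1}\mathbf e_i .
\end{equation}
We evaluate polynomials at points after reduction modulo $p$.

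\smallskip\noindent\emph{Step 2: pruning and merging colors.}
The functions $e\mapsto\alpha(u_{e,x})$ on the edges at $x$, for all polynomials $\alpha$, form a space $S_x$ of dimension at most $B$. Put $\sigma=d/(2B)$. While some $S_x$ contains a nonzero function supported on at most $\sigma$ edges, delete these edges. Each step lowers $\sum_x\dim S_x$, so at most $dm/2$ edges are deleted. From now on we consider only the remaining edges and their points.

Assign each color independently and uniformly to one of $q=\lfloor\sigma n^{-\varepsilon}\rfloor$ classes. Note that $n^{\gamma-2\varepsilon-o(1)}\le q\le\Delta n^{-\varepsilon}$. The edges at a vertex have distinct colors. So the support of a given nonzero function in $S_x$ misses a given class with probability at most $\exp(-n^\varepsilon)$. There are at most $mqp^B=\exp(n^{o(1)})$ such events. By the union bound and Chernoff's inequality, there is an assignment for which none of them occurs, and for which each class has at most $2\Delta/q\le n^{2\varepsilon+o(1)}$ edges at each vertex.

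Apply the homomorphism $(\Z/p^s\Z)^t\to(\Z/p^s\Z)^q$ that sends the unit vector of each color to the unit vector of its class. Then \eqref{shift} holds with $i$ the class of $e$. Polynomials in the new coordinates $z_1,\dots,z_q$ pull back to polynomials in the old ones, so:
\begin{itemize}
\item[$(*)$] if $\alpha(u_{e,x})\ne0$ for one edge $e$ at $x$, then this holds for more than $\sigma$ edges at $x$, including an edge of every class.
\end{itemize}
Let $w$ be the least integer with $\binom wr>mB$, so that $w\le n^{\varepsilon+o(1)}$. Counting dimensions gives:
\begin{itemize}
\item[$(**)$] in any $w$ of the variables there is a nonzero multilinear polynomial vanishing at all points.
\end{itemize}

\smallskip\noindent\emph{Step 3: the case $s=1$.}
By $(*)$ and \eqref{shift}, for each class $i$, a polynomial $\alpha(z)$ vanishes at all right points if and only if $\alpha(z+\mathbf e_i)$ vanishes at all left points. So the space of polynomials vanishing at all left points is invariant under translation by each $\mathbf e_i-\mathbf e_1$. Since $q>w$, by $(**)$ it contains a nonzero multilinear $\alpha$ that does not involve $z_1$. Then all translates of $\alpha$ vanish at any one left point. So $\alpha$ vanishes on $\F_p^q$, which is impossible.

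\smallskip\noindent\emph{Step 4: the case $s\ge2$.}
Now the two points of an edge agree modulo $p$, so a polynomial has a well-defined value on each edge. Choose $q'=\lfloor q/w\rfloor$ disjoint sets of $w$ variables. For $1\le l\le q'$, let $\alpha_l$ be a nonzero polynomial of least degree, in the $l$-th set of variables, that vanishes at all points. It is not constant, and by minimality it is not a $p$-th power. So some derivative $\beta_l=\partial\alpha_l/\partial z_{i_l}$ is a nonzero polynomial. By minimality again, $\beta_l$ is nonzero on some edge.

Let $X_l$ be the set of ends of the edges on which $\beta_l$ is nonzero. By $(*)$, it spans at least $\sigma|X_l|/2$ edges. So $\varepsilon$-maximality gives $(|X_l|/m)^\varepsilon\ge1/(4B)$, that is, $|X_l|\ge mn^{-o(1)}$. Also by $(*)$, the edges of class $i_l$ on which $\beta_l$ is nonzero cover $X_l$. They form a graph of maximum degree at most $n^{2\varepsilon+o(1)}$. Hence they contain a matching $M_l$ of size at least $mn^{-2\varepsilon-o(1)}$.

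Lift each $\alpha_l$ to a polynomial over $\Z/p^s\Z$ with the same monomials. Together these lifts define a map $\Phi:(\Z/p^s\Z)^q\to(\Z/p^s\Z)^{q'}$. It sends every point into $\mathcal V'=(p\Z/p^s\Z)^{q'}$, a group of exponent $p^{s-1}$. Let $U'_x\le\mathcal V'$ be generated by the elements $\Phi(u_{e,x})$. In terms of the coefficients of $\rho$ generators of $U_x$, the map $\Phi$ is polynomial with at most $B$ monomials. So $U'_x$ has rank at most $B$. For $e=xy\in M_l$, Taylor's formula and $2(s-1)\ge s$ give
$$\Phi(u_{e,y})-\Phi(u_{e,x})=\beta_l(u_{e,x})\,p^{s-1}\mathbf e_l .$$
Thus $p^{s-1}\mathbf e_l\in U'_x+U'_y$. The union of the $M_l$, with $M_l$ colored $l$, therefore satisfies the hypotheses of the lemma for $s-1$. Its density is at least $q'n^{-2\varepsilon-o(1)}\ge n^{\gamma/2-o(1)}$, contrary to the induction hypothesis.
\end{proof}

\subsection{The general case}
Suppose Theorem \ref{core} is false. Then for some fixed $0<\gamma<1$ and infinitely many $n$, there are $F,\Omega,\Omega',p$ with $t\ge n^\gamma$ linearly independent visible homomorphisms $b_1,\dots,b_t$.

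For each $i$, there is an $F$-orbit on $\Omega\times\Omega'$ all of whose pairs $(x,y)$ satisfy $b_i(F_x\cap F_y)=0$. This orbit is a regular bipartite graph, so it contains a perfect matching. Color that matching $i$. The $t$ matchings form a properly colored graph on the disjoint union of $\Omega$ and $\Omega'$, of density $t/2$. Put $\varepsilon=\eta=\gamma/10$. By Lemma \ref{maximal}, there is an $\varepsilon$-maximal subgraph $\Gamma$ with $m\le2n$ vertices and density $d\ge n^{8\eta}$.

Replace $F$ by a Sylow $p$-subgroup, and let $H_x$ be the stabilizer of $x$ in it. The $b_i$ remain independent, and $|F:H_x|\le n$. We have $p\le n$, since otherwise every $H_x$ would equal $F$. Let $P$ and $\Lambda$ be given by Proposition \ref{structure}. The restrictions of the $b_i$ to $P$ span a space of dimension at least $t-n^{5\eta}$, so we can discard at most $n^{5\eta}$ colors and leave an independent family. Each color has at most $m/2$ edges. Hence at least $dm/4$ edges have a retained color and satisfy \eqref{factor}.

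Each $b_i$ vanishes on $\Lambda$, so it is defined on $P/\Lambda$. Let $K_x$ be the image of $P\cap H_x$ in $P/\Lambda$. If $xy$ is one of our edges and has color $i$, then $b_i$ vanishes on $K_x\cap K_y$. Indeed, suppose $g\in P\cap H_x$ and $g'\in P\cap H_y$ agree modulo $\Lambda$. By \eqref{factor}, $g^{-1}g'=hh'^{-1}$ with $h\in\Lambda\cap H_x$ and $h'\in\Lambda\cap H_y$. Then $gh=g'h'\in H_x\cap H_y$, so $b_i(g)=b_i(gh)=0$.

Identify $\Z/p\Z$ with $p^{-1}\Z/\Z$. By Lemma \ref{linearize}, $b_i\in U(K_x)+U(K_y)$. These groups have rank $(\log n)^{O(1)}$ and exponent dividing $p^s$, where $s$ depends only on $\gamma$. Lemma \ref{abelian} now gives $d\le n^{o(1)}$, a contradiction.\qed

\section{Proof of Theorem \ref{count}}
From now on $n\ge2$ and $\tau=\tau(n)\ge1$.

\subsection{Normalizers}
\begin{lemma}\label{normalizer}
Let a finite group $Y$ act on $\Omega$ and $\Omega'$, where $|\Omega|=|\Omega'|\le n$, and let $M\le Y$ be transitive on both. Suppose $Y$ permutes the $M$-orbits on $\Omega\times\Omega'$ and induces a $p$-group on them. Then this $p$-group has order at most $n^\tau$.
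\end{lemma}
\begin{proof}
The set of $M$-orbits has size at most $n$. Since $Y$ acts on it as a $p$-group, it has a chain of $Y$-invariant partitions leading from the $Y$-orbits to the singletons in at most $\log_pn$ steps, each of which splits every nonsingleton part into $p$ parts. Let $Y_i$ be the subgroup fixing every part of the $i$-th partition. It contains $M$, so it is transitive on $\Omega$ and $\Omega'$.

The action of $Y_i$ on the $p$ subparts of a part gives a homomorphism $Y_i\to\Z/p\Z$. It is visible, since an element fixing a pair fixes the $M$-orbit of that pair, and hence the subpart containing that orbit. The common kernel of these homomorphisms is $Y_{i+1}$. So $|Y_i:Y_{i+1}|\le p^\tau$.
\end{proof}

\begin{corollary}
If $G\le\Sym_n$ is transitive and $2$-closed, then every Sylow subgroup of $N_{\Sym_n}(G)/G$ has order at most $\exp(n^{o(1)})$.
\end{corollary}
\begin{proof}
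The quotient acts faithfully on the orbitals of $G$.
\end{proof}

Here $n$ is arbitrary. For transitive groups in general, Guralnick, Mar\'oti and Pyber \cite{GMP} bound $|N_{\Sym_n}(G):G|$ by $\exp(O(n/\sqrt{\log n}))$.

\subsection{Closed subgroups}
Let $n=p^k$ and $\Omega=\F_p^k$. Let $W$ be the Sylow $p$-subgroup of $\Sym_n$ consisting of the maps
$$x_i\mapsto x_i+f_i(x_1,\dots,x_{i-1})\qquad(1\le i\le k).$$
The \emph{closure} $\overline A$ of $A\le W$ is the group of elements of $W$ preserving every orbital of $A$. Call $A$ \emph{closed} if $\overline A=A$. By Lemma \ref{normalizer},
\begin{equation}\label{index}
|N_W(A):A|\le n^\tau\quad\text{for every closed transitive }A .
\end{equation}

\begin{lemma}\label{few}
A closed transitive group $A$ is the common stabilizer in $W$ of at most $2k\tau$ of its orbitals.
\end{lemma}
\begin{proof}
Revealing the coordinates of $(x,y)\in\Omega^2$ in the order $x_1,\dots,x_k,y_1,\dots,y_k$ defines $W$-invariant partitions $\Pi_0,\dots,\Pi_{2k}$ of $\Omega^2$. Let $A_l$ be the subgroup of $W$ preserving every $A$-orbit on $\Pi_l$. Then $W=A_0\ge\dots\ge A_{2k}=A$.

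Fix $l$, and choose a minimal family $E_1,\dots,E_t$ of $A$-orbits on $\Pi_{l+1}$ whose common stabilizer in $A_l$ is $A_{l+1}$. By minimality, the common stabilizer in $A_l$ of all of them except $E_i$ is a $p$-group properly containing $A_{l+1}$. So it has an element $g_i$ that normalizes $A_{l+1}$ and moves $E_i$.

Let $N$ be the normalizer of $A_{l+1}$ in $A_l$. It is transitive on $\Omega$. Since $A$ and $A_{l+1}$ have the same orbits on $\Pi_{l+1}$, the group $N$ permutes the $A$-orbits having the same image in $\Pi_l$ as $E_i$. There are at most $p$ of these. So the stabilizer of $E_i$ in $N$ is the kernel of a homomorphism $b_i:N\to\Z/p\Z$. This homomorphism vanishes on the stabilizer of any pair lying in a part that belongs to $E_i$, so it is visible. The elements $g_i$ show that the $b_i$ are independent. Thus $t\le\tau$.

For every $l$ and $i$, choose an orbital of $A$ that maps onto $E_i$. An element of $W$ preserving all these orbitals lies in $A_1,A_2,\dots,A_{2k}$ in turn.
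\end{proof}

\begin{proposition}\label{overgroups}
A transitive group $R\le W$ lies in at most $n^{O(k^3\tau^3)}$ closed subgroups of $W$.
\end{proposition}
\begin{proof}
Let $A\ge R$ be closed. We define block systems $\mathcal B_0,\dots,\mathcal B_k$ for $A$, starting from the singletons. Let $N_i$ be the kernel of $A$ on $\mathcal B_i$. For $i<k$, choose $z_i\in A$ whose image in $A/N_i$ is central of order $p$. It acts semiregularly on $\mathcal B_i$, and we merge the blocks in each of its cycles to obtain $\mathcal B_{i+1}$. Then $N_0=1$, $N_k=A$ and $z_i\in N_{i+1}$. By induction, $\langle N_i,z_i\rangle$ is transitive on every block of $\mathcal B_{i+1}$. Also $N_{i+1}/N_i$ is abelian, since it embeds in a product of groups of order $p$.

The system $\mathcal B_{i+1}$ is determined by $R$, $\mathcal B_i$ and one new point of the block containing $0$. So there are at most $n^k$ possible chains. Fix one. Given $N_i$, we count the possibilities for $N_{i+1}$.

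The group $G=\overline{N_iR}\le A$ is known, and $z_i$ normalizes it. By \eqref{index}, there are at most $n^\tau$ possibilities for $\langle G,z_i\rangle$. Fix one, and let $M$ be its kernel on $\mathcal B_{i+1}$. Then $\langle N_i,z_i\rangle\le M\le N_{i+1}$. So $M$ is normal in $N_{i+1}$ and transitive on every block of $\mathcal B_{i+1}$.

Let $(x,y)\in B\times B'$, where $B,B'\in\mathcal B_{i+1}$. Let $Y$ be the group of elements of $W$ that preserve $B$ and $B'$ and permute the $M$-orbits on $B\times B'$. It is determined by the data already fixed, and it contains $N_{i+1}$. By Lemma \ref{normalizer}, it induces on these orbits a group of order at most $p^{k\tau}$, which has at most $n^{k\tau^2}$ subgroups. So there are at most $n^{k\tau^2}$ possibilities for the $N_{i+1}$-orbit of $(x,y)$. The $N_{i+1}R$-orbit of $(x,y)$ is the union of the $R$-translates of that orbit.

Thus every orbital of $G'=\overline{N_{i+1}R}$ belongs to a known list of length at most $n^{2+k\tau^2}$. By Lemma \ref{few}, there are $n^{O(k^2\tau^3)}$ possibilities for $G'$. Finally $N_{i+1}\le G'\le A$, so $N_{i+1}$ is the kernel of $G'$ on $\mathcal B_{i+1}$. Multiplying over $i$ proves the proposition.
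\end{proof}

To deduce Theorem \ref{count}, note that a $2$-closed $p$-group is closed in any Sylow $p$-subgroup of $\Sym_n$ containing it. A Sylow $p$-subgroup containing the transitive group $R$ is determined by $R$ and by its chain of block systems. Namely, it consists of the permutations that preserve the chain and, on the $p$ sub-blocks of each block, agree with some element of $R$. So at most $n^k$ Sylow subgroups contain $R$. Now apply Proposition \ref{overgroups} and Theorem \ref{core}.\qed

\section{Proof of Theorem \ref{main}}
We keep the notation $n=p^k$, $\Omega$, $W$. Groups are given by generators. Besides the basic polynomial-time routines for permutation groups, we use three algorithms.
\begin{itemize}
\item (Babai \cite{B16}) The automorphism group of a graph or digraph can be found in time $\exp((\log n)^{O(1)})$.
\item (Kantor \cite{Ka}) In a permutation group, one can find in polynomial time a Sylow $p$-subgroup containing a given $p$-subgroup, and an element conjugating one given Sylow $p$-subgroup to another.
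\item (Luks \cite{Luk}) Given a $p$-group acting on a set, and two colorings of the set, one can find in polynomial time the coset of elements carrying the first coloring to the second, or decide that there is none.
\end{itemize}
In particular, closures can be computed in polynomial time.

\begin{lemma}\label{conjugate}
Given closed transitive groups $A,A'\le W$, one can find in time $n^{O(k\tau)}$ a representative of every coset $wA'$ with $w\in W$ and $w^{-1}Aw=A'$.
\end{lemma}
\begin{proof}
Try tuples of distinct orbitals of $A'$, in order of increasing length, until one has common stabilizer $A'$ in $W$. By Lemma \ref{few}, its length $t$ is at most $2k\tau$. Every $w$ as in the statement carries some $t$-tuple of orbitals of $A$ to this tuple. For each of the at most $n^t$ candidates, the elements of $W$ that do so form at most one coset $wA'$. Find it by Luks's algorithm, and test whether $w^{-1}Aw=A'$.
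\end{proof}

\begin{lemma}\label{regular}
In time $n^{O(k^2)}$ one can list regular subgroups of $W$ so that every regular subgroup of $W$ is conjugate in $W$ to a listed one.
\end{lemma}
\begin{proof}
List the multiplication tables of the groups of order $p^k$ by running through the at most $p^{k^3}$ power-commutator presentations. For each group, consider all tuples $(g_1,\dots,g_k)$ for which the words $g_k^{x_k}\cdots g_1^{x_1}$, $0\le x_i<p$, are distinct. Such a tuple identifies the group with $\Omega$. Keep the right regular representation if it lies in $W$.

Now let $R\le W$ be regular. Choose $g_i\in R$ that preserves the block $x_1=\dots=x_{i-1}=0$ and adds $1$ to the $i$-th coordinate on it. Let $w$ send $x$ to the image of $0$ under $g_k^{x_k}\cdots g_1^{x_1}$, with permutations acting on the right. The $i$-th coordinate of this image is $x_i$ plus a function of $x_1,\dots,x_{i-1}$. So $w\in W$, and $wRw^{-1}$ is on the list.
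\end{proof}

Given $\Gamma$, the algorithm is as follows.
\begin{enumerate}
\item Compute $\Aut(\Gamma)$ and a Sylow $p$-subgroup $P$ of it. If $P$ is intransitive, output the empty list. Otherwise label the vertices by $\Omega$ so that $P\le W$.
\item For each $R$ listed by Lemma \ref{regular}, find all closed groups containing $R$. To do so, start with $\overline R$. For each group $A$ found, compute $\overline{\langle A,g\rangle}$ for every coset $gA$ in $N_W(A)$, using Lemma \ref{conjugate} with $A'=A$. Discard repetitions.
\item For each such $R$ and $A$, apply Lemma \ref{conjugate} to $A$ and $P$. For every representative $w$ obtained, output $w^{-1}Rw$.
\end{enumerate}

Step (3) is legitimate because $P$ is closed: $\overline P$ is a $p$-subgroup of $\Aut(\Gamma)$ containing $P$. Step (2) reaches every closed $A'\ge R$. Indeed, if $A<A'$ has been found, then some $g\in A'\setminus A$ normalizes $A$, and $A<\overline{\langle A,g\rangle}\le A'$.

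Every group that is output is a regular subgroup of $P$. Conversely, a regular subgroup of $\Aut(\Gamma)$ has order $p^k$, so it is conjugate to some $R'\le P$. Write $R'=v^{-1}Rv$ with $R$ listed and $v\in W$. Then $A=vPv^{-1}$ is closed and contains $R$, so it is found in step (2). Step (3) finds some $w\in vP$, and outputs $w^{-1}Rw$, which is conjugate to $R'$ in $P$.

By Proposition \ref{overgroups} and Lemmas \ref{conjugate} and \ref{regular}, the running time is
$$\exp\bigl((\log n)^{O(1)}\bigr)+n^{O(k^3\tau^3)} .$$
By Theorem \ref{core}, this is $\exp(n^{o(1)})$.\qed

\end{document}
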